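\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Heat Kernel Asymptotics on Rank One Manifolds]{Heat Kernel Asymptotics on Rank One Manifolds of Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J35, 58J65; Secondary 53C21}
\keywords{Heat Kernel, Local Limit Theorem, Rank One Manifolds, Green Function}

\begin{abstract}
On the universal cover of a closed negatively curved manifold, the heat kernel obeys an $e^{-\lambda_0t}t^{-3/2}$-law by a theorem of Ledrappier and Lim. We show that this theorem does not extend to closed rank one manifolds of nonpositive curvature, in any dimension $n\geq4$. For $n\geq6$ we determine the exact asymptotic behaviour for doubles of cusped hyperbolic manifolds, cut sufficiently deep in the cusps. Their curvature can be taken negative off finitely many flat tori, and their heat kernel obeys an $e^{-\lambda_0t}t^{-(n-1)/2}$-law.
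\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian $n$-manifold of nonpositive sectional curvature. We study the behaviour for large $t$ of the heat kernel $p_t(x,y)$ on its universal cover $X$. Write $\lambda_0$ for the bottom of the $L^2$-spectrum of $-\Delta$ on $X$. For symmetric spaces of noncompact type, Bougerol \cite{Bou} proved that $p_t(x,y)\sim C(x,y)e^{-\lambda_0t}t^{-\alpha}$, where $\alpha=3/2$ exactly in rank one. Ledrappier and Lim \cite{LL} proved the local limit theorem
\begin{equation}\label{eq:LL}
p_t(x,y)\sim C(x,y)\,e^{-\lambda_0t}\,t^{-3/2},\qquad C(x,y)>0,
\end{equation}
for every $M$ of strictly negative curvature.

One says that $M$ has \emph{rank one} if some geodesic carries no non-zero perpendicular parallel Jacobi field. By rank rigidity, this is the case left open by Bougerol's theorem among irreducible manifolds. Much of the asymptotic theory of negative curvature carries over to rank one. Examples are purely exponential volume growth \cite{Kn1}, uniqueness of the measure of maximal entropy \cite{Kn2} and the identification of the Poisson boundary \cite{BL}. To our knowledge, it has been open whether (\ref{eq:LL}) carries over too. We show that it does not.

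\begin{Th}\label{th:main}
For every $n\geq4$ there is a closed smooth $n$-manifold $M$ of nonpositive curvature and rank one such that
\[
p_t(x,y)=o\bigl(e^{-\lambda_0t}\,t^{-2}\bigr)\qquad\text{for all }x,y\in X.
\]
For $n\geq6$ one may take for $M$ the double of any noncompact hyperbolic $n$-manifold of finite volume with toral cusps. The metric can then be chosen negatively curved off finitely many totally geodesic flat tori, and such that
\[
p_t(x,y)\sim C(x,y)\,e^{-\lambda_0t}\,t^{-(n-1)/2},\qquad C(x,y)>0.
\]
\end{Th}

These doubles go back to Heintze \cite{He} and are among the classical examples of rank one manifolds. The exponent $(n-1)/2$ is that of their flats. Theorem \ref{th:exact} gives $C(x,y)$ as a sum over the flats.

The closest earlier results concern random walks. Gou\"ezel \cite{Go} proved the $3/2$-law for finitely supported symmetric random walks on non-elementary hyperbolic groups. Cartwright \cite{Ca1,Ca2} found that a random walk on $\Z^d*\Z^d$, $d\geq5$, can have the exponent $d/2$ instead. Theorem \ref{th:main} is a Riemannian form of his phenomenon. For relatively hyperbolic groups, Dussaule and Gekhtman \cite{DG} introduced the relevant notion of spectral degeneracy. Dussaule, Peign\'e and Tapie \cite{DPT} proved a $d/2$-law for finitely supported symmetric walks with virtually abelian parabolic subgroups, \emph{assuming} that the Green function has a finite derivative at its radius of convergence.

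On free products that assumption can be checked by exact functional equations. The fundamental groups in Theorem \ref{th:main} have one end, and no such equations are available. We replace them by an ordering of the flats, in which each flat sees all earlier neighbours from a single point. The flats can then be eliminated one at a time, although the Green operator on a single flat may be unbounded.

The article is organised as follows. Section \ref{sec:setting} describes the manifolds and collects standard facts. Section \ref{sec:green} carries out the elimination. Section \ref{sec:six} proves the exact asymptotic behaviour for $n\geq6$, and Section \ref{sec:four} treats $n=4,5$. Section \ref{sec:remarks} contains some final remarks.

\section{Brownian Motion on Trees of Hyperbolic Pieces}\label{sec:setting}

Put $d:=n-1\geq3$. Fix $b>1$ and a smooth, even, convex function $f:\R\to(0,\infty)$ with $f(r)=e^{|r|-b}$ for $|r|\geq b-1$. We require that
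\begin{equation}\label{eq:profile}
\int(\psi')^2f^d<\frac{d^2}{4}\int\psi^2f^d\qquad\text{for some }\psi\in C_c^\infty(-b,b).
\end{equation}
This holds if $f$ is nearly constant on a long interval, which is compatible with $f''>0$.

The \emph{neck} over a flat $d$-torus $\T$ is $[-b,b]\times\T$ with the metric $dr^2+f(r)^2g_\T$. Its sectional curvatures are convex combinations of $-f''/f$ and $-(f'/f)^2$. They are nonpositive, and if $f''>0$ they are negative off the totally geodesic torus $\{r=0\}$.

Let $N$ be a noncompact hyperbolic $n$-manifold of finite volume with toral cusps, and fix disjoint embedded cusp neighbourhoods. For $L\geq3$ let $N_L$ be obtained by removing the part of each cusp at depth greater than $L$. Take two copies of $N_L$ and join corresponding boundary tori by necks. The result $M_L$ is smooth, closed and nonpositively curved. It has rank one, since it has points at which all sectional curvatures are negative.

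In the universal cover $X$ of $M_L$, we call the lifts of the necks \emph{blocks} and the lifts of the copies of $N_L$ \emph{pieces}. They have the following properties.
\begin{itemize}
\item[(A1)] The incidence graph of blocks and pieces is a tree, whose edges are the common boundary components.
\item[(A2)] Each piece is isometric to the complement in $\Hn$ of open horoballs at mutual distance at least $2L$.
\item[(A3)] All blocks are isometric to one manifold, which has cocompact isometry group and does not depend on $L$. Within distance $1$ of a boundary component it is isometric to the corresponding part of the removed horoball.
\item[(A4)] $\lambda_0\leq\lambda_*$ for some $\lambda_*<d^2/4$ independent of $L$.
\end{itemize}
For (A4), multiply the function in (\ref{eq:profile}) by a slowly varying cut-off on $\R^d$.

The letters $C,c$ denote positive constants, which are independent of $L$ until stated otherwise. We write $\|\cdot\|$ and $\|\cdot\|_T$ for the norms of $L^2(X)$ and $L^2(T)$. Set $A:=-\Delta-\lambda_0\geq0$, and for $\eps>0$ define
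\[
\E(v):=\int|\nabla v|^2-\lambda_0v^2,\qquad \E_\eps(v):=\E(v)+\eps\|v\|^2,\qquad G_\eps:=(A+\eps)^{-1}.
\]
On nonnegative functions, $G_\eps$ increases to $G:=\int_0^\infty e^{-tA}dt$ as $\eps\downarrow0$. Brownian motion with generator $\Delta$ is denoted by $(\xi_t)$. Expectations involving a hitting time are taken on the event that it is finite.

By (A2) and (A3), local elliptic estimates hold uniformly in $L$. In particular, if $v\geq0$, $|\lambda|\leq d^2$ and $|\Delta v+\lambda v|\leq1$ on $X$, then
\begin{equation}\label{eq:harnack}
\sup_Bv\leq C\bigl(\inf_Bv+1\bigr)\qquad\text{for all balls $B$ of radius }2.
\end{equation}

Let $P$ be an abelian group of deck transformations. Amenable coverings preserve the bottom of the spectrum \cite{BMP1}, so $\lambda_0(P\backslash X)=\lambda_0$. Hence there is a $P$-invariant function $h>0$ with $Ah=0$, see \cite{Su}. It satisfies $|\nabla h|\leq Ch$, and integration by parts gives
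\begin{equation}\label{eq:gs}
\E(v)=\int h^2\,|\nabla(v/h)|^2\qquad(v\in H^1(X)).
\end{equation}
The same identity holds on $P\backslash X$.

We also use the localisation formula $\E(v)=\sum_j\E(\chi_jv)-\int v^2\sum_j|\nabla\chi_j|^2$, valid if $\sum_j\chi_j^2=1$. Apply it with two functions, where $\chi_1$ equals $1$ on the pieces and vanishes from depth $1$ on in the blocks. The bottom of the spectrum of $\Hn$ is $d^2/4$, so $\E(\chi_1v)\geq(d^2/4-\lambda_*)\|\chi_1v\|^2$. Therefore
\begin{equation}\label{eq:coercive}
\|v\|_{H^1}^2\leq C\,\E(v)+C\sum_{T}\|v\|_T^2,
\end{equation}
where the sum runs over all blocks.

\section{Square Integrability of the Green Function}\label{sec:green}

In this section we assume only (A1)--(A4) and the following bound on single blocks, uniformly for large $L$:
\begin{equation}\tag{H}
\|G\one_D\|_T\leq C\quad\text{for every block $T$ and every ball $D\subset T$ of radius }1/2.
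\end{equation}
By (\ref{eq:harnack}), this implies $G\one_D\leq C$ on $T$. We will prove:

\begin{Th}\label{th:L2}
For large $L$ we have $G\one_D\in L^2(X)$, and $p_t(x,y)=o(e^{-\lambda_0t}t^{-2})$ for all $x,y\in X$.
\end{Th}

Let $\rho$ be the distance of $\Hn$. Define $s>d/2$ by $s(d-s)=\lambda_*$. The Green function of $-\Delta-\lambda_*$ on $\Hn$ is at most $Ce^{-s\rho}$ for $\rho\geq1$. Fix $\sigma\in(d/2,s)$ and put
\[
\Phi(x,z):=(1+\rho(x,z))^{-2}e^{-\sigma\rho(x,z)}.
\]
Moving an argument by a bounded distance changes $\Phi$ by a bounded factor.

\begin{Lemma}\label{lem:Phi}
Let $Y\subset\Hn$ be a piece, and let the points $p_m$ lie on distinct boundary horospheres of $Y$. Then
\begin{align}
\sum_m\Phi(x,p_m)\Phi(p_m,z)&\leq C\,\Phi(x,z),\label{eq:subconv}\\
\sum_m\Bigl(\int_{\partial Y}\Phi(p_m,z)|v(z)|\,dz\Bigr)^2&\leq C\int_{\partial Y}v^2.\label{eq:schur}
\end{align}
\end{Lemma}

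\begin{proof}
Let $\ell=\rho(x,z)$. Suppose that $y\in\Hn$ has distance $r$ from the segment $[x,z]$, and that its nearest point on the segment has distance $a$ from $x$. Then $\rho(x,y)\geq a+r-C$ and $\rho(y,z)\geq\ell-a+r-C$. The points $y$ with given integer parts of $a$ and $r$ fill a volume at most $Ce^{dr}$. Since $2\sigma>d$,
\[
\int_{\Hn}\Phi(x,y)\Phi(y,z)\,dy\leq Ce^{-\sigma\ell}\sum_{r\geq0}e^{(d-2\sigma)r}\sum_{0\leq a\leq\ell}\frac{1}{(1+a)^2(1+\ell-a)^2}\leq C\Phi(x,z).
\]
The unit balls around the $p_m$ are disjoint, which gives (\ref{eq:subconv}).

Schur's test with the test function $\Phi(\cdot,z)$ shows that the kernel $\Phi$ is bounded on $L^2(\Hn)$. To get (\ref{eq:schur}), extend $v$ constantly along normals to the disjoint unit collars of the horospheres, and average over the unit balls around the $p_m$.
\end{proof}

We now order the blocks. Root the tree in (A1) at a block $T_1$. Given a piece $Y$, let $\Sigma_0$ be the horosphere which it shares with its parent block, and choose $o\in\Sigma_0$. Number the other boundary horospheres $\Sigma_1,\Sigma_2,\dots$ so that $\rho(o,\Sigma_m)$ is nondecreasing. Let $p_m$ be the point of $\Sigma_m$ nearest to $o$.

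\begin{Lemma}\label{lem:order}
Let $k<m$. If $x$ is within distance $1$ of $\Sigma_k$ and $z$ is within distance $1$ of $\Sigma_m$, then
\[
\Phi(x,z)\leq C\,\Phi(x,p_m)\,e^{-\sigma\rho(p_m,z)}.
\]
Moreover, $\int_{\Sigma_m}e^{-\sigma\rho(p_m,z)}dz\leq C$.
\end{Lemma}

\begin{proof}
We may assume $x\in\Sigma_k$ and $z\in\Sigma_m$. Use the upper half-space model with $\Sigma_m=\R^d\times\{1\}$ and $p_m=(0,1)$, so that $o$ lies vertically below $p_m$.

The closed hyperbolic ball around $o$ of radius $\rho(o,p_m)$ is a Euclidean ball of diameter less than $1$ centred on the vertical axis. It meets $\Sigma_k$, which is a Euclidean sphere of diameter at most $1$. Thus $x=(x',a)$ with $|x'|\leq3/2$ and $a\leq1$. For $z=(z',1)$ we get
\[
\cosh\rho(x,z)=\frac{|x'-z'|^2+a^2+1}{2a}\geq c\,\frac{1+|z'|^2}{a}.
\]
Also $e^{\rho(x,p_m)}\leq C/a$, and $e^{\rho(p_m,z)}$ is comparable to $1+|z'|^2$. Hence $\rho(x,z)\geq\rho(x,p_m)+\rho(p_m,z)-C$, which gives the first claim. The second follows from $2\sigma>d$.
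\end{proof}

Let $T\neq T_1$ be a block, attached to its parent piece $Y$ along $\Sigma_m$. For $z\in\Sigma_m$ let $D_z\subset T$ be the ball of radius $1/2$ tangent to $\Sigma_m$ at $z$. Define
\[
p_T:=p_m,\qquad\omega_T:=\int_{\Sigma_m}e^{-\sigma\rho(p_m,z)}\one_{D_z}\,dz,\qquad g_T:=G\omega_T.
\]
By (H) and Lemma \ref{lem:order},
\begin{equation}\label{eq:g}
\sup_Tg_T+\|g_T\|_T\leq C.
\end{equation}

\begin{Prop}\label{prop:hit}
There is $\kappa=\kappa(L)$, tending to $0$ as $L\to\infty$, with the following property for large $L$. Let $T,Y,m$ be as above, and let $\tau$ be the hitting time of $\Sigma_0\cup\dots\cup\Sigma_{m-1}$. Then
\[
\Ex_x\bigl[e^{\lambda_0\tau};\,\xi_\tau\in dz\bigr]\leq C\kappa\,g_T(x)\,\Phi(p_T,z)\,dz\qquad(x\in T).
\]
\end{Prop}

\begin{proof}
Let $S_j\subset Y$ be the horosphere parallel to $\Sigma_j$ at distance $1$.

\emph{Step 1: leaving a block.} Start at $x\in T$. Let $\tau_1$ be the first visit to $S_m$, and let $\tau_{l+1}$ be the first visit to $S_m$ after the first visit to $T$ following $\tau_l$. Put
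\[
\mu_m(x,dy):=\sum_{l\geq1}\Ex_x\bigl[e^{\lambda_0\tau_l};\,\xi_{\tau_l}\in dy\bigr].
\]
For $y\in S_m$ there is a ball of radius $1/4$ in $T$, centred at distance $3/2$ from $y$, on which $\omega_T\geq ce^{-\sigma\rho(p_m,y)}$. Given $\xi_{\tau_l}=y$, the expected time spent in this ball during $[\tau_l,\tau_{l+1})$ is at least $c$. These time intervals are disjoint and $\lambda_0\geq0$. Hence
\[
\int\mu_m(x,dy)\,e^{-\sigma\rho(p_m,y)}\leq Cg_T(x).
\]
With Lemma \ref{lem:order} this yields
\begin{equation}\label{eq:leave}
\int\mu_m(x,dy)\,\Phi(y,z)\leq C\,g_T(x)\,\Phi(p_m,z)\qquad(z\in\Sigma_k,\ k<m).
\end{equation}

\emph{Step 2: crossing the piece.} For $m\leq q$ let $K_m^q(y,dz)$ be the hitting distribution of $\Sigma_0\cup\dots\cup\Sigma_m$ from $y$, weighted by $e^{\lambda_0t}$ at the hitting time $t$, for Brownian motion killed on $\bigcup_{l>q}\Sigma_l$. We consider it only for
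\begin{equation}\label{eq:offdiag}
y\in S_j,\qquad z\in\Sigma_k,\qquad j,k\leq m,\qquad j\neq k.
\end{equation}
The density of $K_q^q$ is the normal derivative at $z$ of the Dirichlet Green function of $A$ on $Y$. That function is dominated by the Green function of $-\Delta-\lambda_*$ on $\Hn$. By the boundary gradient estimate, the density is at most $Ce^{-s\rho(y,z)}$. Since $\rho(y,z)\geq2L-1$ and $s>\sigma$, we obtain
\[
K_q^q(y,dz)\leq\kappa\,\Phi(y,z)\,dz,\qquad\text{where }\kappa=\kappa(L)\to0.
\]

\emph{Step 3: elimination.} We show by downward induction on $m$ that $K_m^q(y,dz)\leq2\kappa\Phi(y,z)dz$ under (\ref{eq:offdiag}). Suppose that this is known for all indices $l$ with $m<l\leq q$, and take $y,z$ as in (\ref{eq:offdiag}).

A path counted by $K^q_{l-1}(y,dz)$ but not by $K^q_l(y,dz)$ visits $\Sigma_l$. Split it at its first visit to $\Sigma_l$, and at the end of its last passage from $\Sigma_l$ to $S_l$. The strong Markov property gives
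\[
K^q_{l-1}(y,dz)-K^q_l(y,dz)\leq\int_{\Sigma_l}\int_{S_l}K^q_l(y,dz')\,\mu_l(z',dy')\,K^q_l(y',dz).
\]
Both kernels $K_l^q$ on the right join horospheres of different indices, so the induction hypothesis applies. By (\ref{eq:leave}), (\ref{eq:g}) and Lemma \ref{lem:order}, the right side is at most $C\kappa^2\Phi(y,p_l)\Phi(p_l,z)dz$. Summing over $l$ and using (\ref{eq:subconv}), we find
\[
K_m^q(y,dz)\leq(\kappa+C\kappa^2)\Phi(y,z)\,dz.
\]
This completes the induction once $C\kappa\leq1$.

A path meets only finitely many horospheres in finite time. Letting $q\to\infty$, we obtain the same bound for the kernel $K_m$ without killing.

\emph{Step 4: conclusion.} Split a path from $x\in T$ at the end of its last passage from $T$ to $S_m$ before $\tau$. This bounds the measure in the proposition by $\int\mu_m(x,dy)K_m(y,dz)$. Now apply Step 3 and (\ref{eq:leave}).
\end{proof}

The numberings chosen in the pieces generate a partial order on the blocks, in which every block has finitely many predecessors. Extend it to an enumeration $T_1,T_2,\dots$. Every block comes after all its ancestors. Hence, for a path from $T=T_i$, the time $\tau$ of Proposition \ref{prop:hit} is the hitting time of $T_1\cup\dots\cup T_{i-1}$.

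Fix $\eps>0$. Let $\Pi_i$ be the $\E_\eps$-orthogonal projection of $H^1(X)$ onto the functions vanishing on $T_1\cup\dots\cup T_i$, and let $\Pi_0$ be the identity. For $v\in H^1(X)$ put
\[
\psi_i:=(\Pi_{i-1}-\Pi_i)v,\qquad v_i:=v-\Pi_{i-1}v.
\]
Then $v_1=0$, and
\begin{equation}\label{eq:orth}
v=\psi_i+v_i\ \text{ on }T_i,\qquad\sum_i\E_\eps(\psi_i)\leq\E_\eps(v).
\end{equation}
For $i\geq2$ define $c_i(v):=\int_{\partial Y}\Phi(p_{T_i},z)|v(z)|\,dz$, where $Y$ is the parent piece of $T_i$.

\begin{Prop}\label{prop:dec}
For large $L$, and uniformly in $\eps$, we have $|v_i|\leq C\kappa\,c_i(v)\,g_{T_i}$ on $T_i$ for $i\geq2$. Moreover,
\begin{gather}
\sum_ic_i(v)^2\leq C\|v\|^2_{H^1},\qquad\sum_i\|v_i\|_{T_i}^2\leq C\kappa^2\|v\|_{H^1}^2,\label{eq:small}\\
\|v\|_{H^1}^2\leq C\,\E(v)+C\sum_i\|\psi_i\|_{T_i}^2.\label{eq:dec}
\end{gather}
\end{Prop}

\begin{proof}
By density we may take $v\in C_c^\infty(X)$. Put $\varphi=(A+\eps)v$. Then $v=G_\eps\varphi$, while $\Pi_{i-1}v$ is the Dirichlet resolvent of the complement of $T_1\cup\dots\cup T_{i-1}$ applied to $\varphi$. By the strong Markov property,
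\[
v_i(x)=\Ex_x\bigl[e^{(\lambda_0-\eps)\tau}v(\xi_\tau)\bigr].
\]
Proposition \ref{prop:hit} now gives the pointwise bound. The first inequality in (\ref{eq:small}) follows from (\ref{eq:schur}) and the trace inequality on the collars. The second then follows from (\ref{eq:g}). Finally, insert (\ref{eq:orth}) and (\ref{eq:small}) in (\ref{eq:coercive}) and absorb the term containing $\kappa^2$. This gives (\ref{eq:dec}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:L2}]
Choose the root so that $D\subset T_1$, and let $v=G_\eps\one_D$. This function is $\E_\eps$-orthogonal to all functions vanishing on $T_1$. Thus $\psi_1=v$ and $\psi_i=0$ for $i\geq2$. By (\ref{eq:dec}) and (H),
\begin{equation}\label{eq:H1}
\|G_\eps\one_D\|^2_{H^1}\leq C\langle\one_D,v\rangle+C\|v\|_{T_1}^2\leq C.
\end{equation}
Letting $\eps\downarrow0$ gives
\[
\|G\one_D\|^2=\int_0^\infty t\,\langle\one_D,e^{-tA}\one_D\rangle\,dt<\infty.
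\]
The inner product is nonincreasing in $t$, so it is $o(t^{-2})$. The parabolic Harnack inequality transfers this bound to $e^{\lambda_0t}p_t(x,y)$.
\end{proof}

\section{The Asymptotic Behaviour in the Case $n\geq6$}\label{sec:six}

In this section $d\geq5$ and $X$ is the universal cover of the double $M_L$. Each block is a slab $T=[-b,b]\times\R^d$. Its stabiliser $P_T\cong\Z^d$ acts by translations on the flat $F_T=\{0\}\times\R^d$.

Choose a $P_T$-invariant function $h_T>0$ with $Ah_T=0$. Identify $F_T$ affinely with $\R^d$ so that $P_T$ becomes $\Z^d$, and let $\pi_T:X\to\R^d$ be the nearest point projection onto $F_T$. It is Lipschitz and $P_T$-equivariant. We make these choices for one block in each of the finitely many orbits and transport them by deck transformations.

Call $T$ \emph{attracting} if $h_T\in L^2(P_T\backslash X)$. In that case we normalise $h_T$ to have norm $1$ in this space. The goal of the section is:

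\begin{Th}\label{th:exact}
For large $L$ there are attracting blocks. There are also positive definite matrices $Q_T$ such that, locally uniformly in $x,y$,
\[
\lim_{t\to\infty}(4\pi t)^{d/2}e^{\lambda_0t}p_t(x,y)=\sum_{T\ \mathrm{attracting}}\frac{h_T(x)h_T(y)}{\sqrt{\det Q_T}}\in(0,\infty).
\]
\end{Th}

We first verify (H), by Stampacchia's truncation method \cite{St}. Put $\nu:=d/(d-2)$. The assumption $d\geq5$ says that $\nu<2$.

\begin{Lemma}\label{lem:weak}
Let $D\subset T$ be a ball of radius $1/2$. Then $G\one_D\leq C$ on $T$, and $\operatorname{vol}(T\cap\{G\one_D>a\})\leq Ca^{-\nu}$ for all $a>0$. In particular, \textup{(H)} holds.
\end{Lemma}

\begin{proof}
The diameter of $P_T\backslash T$ is bounded in $L$. So a multiple $h$ of $h_T$ satisfies $c\leq h\leq C$ on $T$. Let $v=G_\eps\one_D$ with $\eps\leq1$, and put $\theta=\min(v/h,a)$. Testing $(A+\eps)v=\one_D$ against $h\theta\in H^1(X)$ and using (\ref{eq:gs}), we get
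\[
c\int_T|\nabla\theta|^2\leq\int h^2\,\nabla(v/h)\cdot\nabla\theta\leq\int_Dh\theta\leq Ca.
\]
Let $\bar\theta$ be the mean of $\theta$ over $[-b,b]$. The Sobolev inequality on $\R^d$ and the Poincar\'e inequality on $[-b,b]$ give
\[
\|\bar\theta\|^2_{L^{2\nu}(T)}+\|\theta-\bar\theta\|_T^2\leq Ca.
\]
Hence $\operatorname{vol}(T\cap\{v\geq ah\})\leq C(a^{-\nu}+a^{-1})$. For a large constant $a$, this set contains no ball of radius $1/2$. So $v\leq C$ on $T$ by (\ref{eq:harnack}), and the term $a^{-1}$ can be dropped. Let $\eps\downarrow0$. Since $\nu<2$, the two bounds imply (H).
\end{proof}

We now fix $L$ large. From here on constants may depend on $L$, except for those taken from Sections \ref{sec:setting} and \ref{sec:green}.

For an integer $R\geq1$, tile $\R^d$ by the cubes $U=R(k+[0,1)^d)$, $k\in\Z^d$. Let $J_T=J_T^R$ be the orthogonal projection onto the closed span of the functions $h_T\one_{T\cap\pi_T^{-1}U}$. It preserves positivity, and $\|J_Tv\|\leq CR^{-d/2}\|v\|_{L^1(T)}$.

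\begin{Lemma}\label{lem:J}
For all $R\geq1$ and $v\in H^1(X)$,
\begin{equation}\label{eq:poincare}
\|v\|^2\leq C\sum_T\|J_Tv\|^2+CR^2\E(v).
\end{equation}
For each $0\leq\phi\in C_c(X)$ there is a square summable family $(b_T)$, independent of $R$, with
\begin{equation}\label{eq:tail}
\|J_TG\phi\|\leq b_TR^{2-d/2}.
\end{equation}
\end{Lemma}

\begin{proof}
The Poincar\'e inequality on the sets $T\cap\pi_T^{-1}U$ and (\ref{eq:gs}) give $\|\psi-J_T\psi\|_T^2\leq CR^2\E(\psi)$ for all $\psi\in H^1(X)$. So (\ref{eq:orth}) implies
\[
\|v\|_{T_i}\leq\|J_{T_i}v\|+CR\,\E(\psi_i)^{1/2}+\|v_i\|_{T_i}.
\]
Insert this in (\ref{eq:coercive}). The last term is absorbed by (\ref{eq:small}), and this uses only constants independent of $L$. Now (\ref{eq:orth}) and $\eps\downarrow0$ yield (\ref{eq:poincare}).

For $D\subset T$, split $G\one_D$ on $T$ according to whether it exceeds $a=R^{2-d}$. By Lemma \ref{lem:weak}, the small part has squared $L^2$-norm at most $Ca^{2-\nu}=CR^{4-d}$. The large part has $L^1$-norm at most $Ca^{1-\nu}=CR^2$. Thus $\|J_TG\one_D\|\leq CR^{2-d/2}$, and the same bound follows for $\|J_Tg_T\|$.

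Now take $D\subset T_1$ and $v=G_\eps\one_D$. For $i\geq2$ we have $v=v_i\leq Cc_i(v)g_{T_i}$ on $T_i$. As $\eps\downarrow0$, the numbers $c_i(v)$ increase to a square summable sequence, by (\ref{eq:small}) and (\ref{eq:H1}). This proves (\ref{eq:tail}) for $\one_D$. In general $\phi\leq Ce^{-A}\one_D$, whence $G\phi\leq CG\one_D$.
\end{proof}

Next we describe functions of small energy near a fixed block.

\begin{Lemma}\label{lem:slow}
Let $v$ run through a sequence which is bounded in $L^2(X)$ and satisfies $\E(v)\to0$. If $T$ is not attracting, then $\|v\|_T\to0$. If $T$ is attracting, then uniformly in $R$,
\[
\|J_Tv\|^2\leq R^{-d}\sum_U\Bigl(\int_{\pi_T^{-1}U}vh_T\Bigr)^2+o(1).
\]
\end{Lemma}

\begin{proof}
Write $h=h_T$ and $C_k=\pi_T^{-1}(k+[0,1)^d)$. For $r\geq b$ let $X_r(T)$ be the closed $r$-neighbourhood of $F_T$, so that $X_b(T)=T$. Put
\[
m_r:=\int_{C_0\cap X_r(T)}h^2,\qquad\theta_k:=m_b^{-1}\int_{C_k\cap T}vh.
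\]
The set $C_0\cap X_r(T)$ lies in a ball whose $P_T$-translates have bounded overlap. The Poincar\'e inequality on these balls and (\ref{eq:gs}) give
\begin{equation}\label{eq:cells}
\sum_k\int_{C_k\cap X_r(T)}|v-\theta_kh|^2\leq C_r\,\E(v)\longrightarrow0.
\end{equation}
Hence $\|v\|_T^2=m_b\|\theta\|_{\ell^2}^2+o(1)$ and $m_r\|\theta\|^2_{\ell^2}\leq\|v\|^2+o(1)$. If $T$ is not attracting, then $m_r\to\infty$, and the first claim follows.

If $T$ is attracting, then $m_r\uparrow1$. Put $\alpha_k=\int_{C_k}vh$. By (\ref{eq:cells}) and the Cauchy--Schwarz inequality,
\[
\|\alpha-m_r\theta\|_{\ell^2}\leq\sqrt{1-m_r}\,\|v\|+o(1).
\]
As $r$ is arbitrary, $\|\alpha-\theta\|_{\ell^2}\to0$. Finally, $\|J_Tv\|^2=m_bR^{-d}\sum_U(\sum_{k\in U}\theta_k)^2$. This quadratic form in $\theta$ is dominated by $\|\theta\|^2_{\ell^2}$, and $m_b\leq1$. The second claim follows.
\end{proof}

\begin{Cor}\label{cor:attr}
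Some block is attracting.
\end{Cor}

\begin{proof}
For small $\eps$ choose $v$ with $\|v\|=1$ and $\E(v)\leq\eps$. By (\ref{eq:dec}) and (\ref{eq:orth}), we have $\sum_i\|\psi_i\|_{T_i}^2\geq c$ and $\sum_i\E_\eps(\psi_i)\leq2\eps$. So for some $i$, a multiple $\psi$ of $\psi_i$ satisfies $\|\psi\|_{T_i}=1$ and $\E_\eps(\psi)\leq C\eps$. The latter means that $\|\psi\|\leq C$ and $\E(\psi)\leq C\eps$. Along a sequence $\eps\to0$, deck transformations move $T_i$ to one fixed block. It is attracting by Lemma \ref{lem:slow}.
\end{proof}

Fix $0\leq\phi\in C_c(X)$ with $\phi\neq0$, and put
\[
u_\eps:=\eps^{3d/4}G_\eps^d\phi=\eps^{1-d/4}\int_0^\infty\frac{(\eps t)^{d-1}e^{-\eps t}}{(d-1)!}\,e^{-tA}\phi\,dt\ \leq\ \eps^{1-d/4}G\phi.
\]
Given $\eta>0$, we take from now on $R=\lceil\eta\eps^{-1/2}\rceil$. By (\ref{eq:tail}),
\begin{equation}\label{eq:dom}
\|J_Tu_\eps\|\leq\eta^{2-d/2}\,b_T.
\end{equation}

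\begin{Lemma}\label{lem:apriori}
We have $\|u_\eps\|\leq C$ and $\E(u_\eps)\leq C\eps$.
\end{Lemma}

\begin{proof}
The quantity $B(\eps):=\sup_{\delta\geq\eps}\|u_\delta\|^2$ is at most $\eps^{-d/2}\|\phi\|^2$. By the spectral theorem,
\[
\E(u_\eps)\leq\eps^{3d/2}\langle\phi,G_\eps^{2d-1}\phi\rangle=(2d-1)\eps^{3d/2}\int_\eps^\infty\delta^{-3d/2}\|u_\delta\|^2d\delta\leq C\eps B(\eps).
\]
Thus (\ref{eq:poincare}) and (\ref{eq:dom}) give $\|u_\eps\|^2\leq C_\eta+C\eta^2B(\eps)$ for $\eps\leq\eta^2$. Choosing $\eta$ with $C\eta^2\leq1/2$ shows that $B$ is bounded.
\end{proof}

For attracting $T$ put $a_T:=\langle\phi,h_T\rangle$. The next lemma uses the usual corrector method, compare \cite{KV}.

\begin{Lemma}\label{lem:clt}
Let $T$ be attracting. There is a positive definite matrix $Q_T$, independent of $\phi$, with the following property. The image of $\eps^{d/4}u_\eps h_T\,dx$ under $\sqrt\eps\,\pi_T$ has mass $a_T$ and converges weakly to $a_T\gamma_T(y)\,dy$ as $\eps\to0$, where
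\[
\gamma_T(y):=\int_0^\infty\frac{t^{d-1}e^{-t}}{(d-1)!}\,\frac{\exp\bigl(-\langle y,Q_T^{-1}y\rangle/(4t)\bigr)}{(4\pi t)^{d/2}\sqrt{\det Q_T}}\,dt.
\]
\end{Lemma}

\begin{proof}
We drop the index $T$. Let $(\zeta_t)$ be the diffusion with generator $\mathcal L=\Delta+2\nabla\log h\cdot\nabla$ and initial law $a^{-1}\phi h\,dx$. It is conservative, since the curvature and the drift are bounded. Its law at time $t$ is $a^{-1}h\,e^{-tA}\phi\,dx$. Its projection to $P\backslash X$ is ergodic with invariant probability $h^2dx$, and the projected initial law has bounded density with respect to this measure.

The gradients of the coordinates $\pi^j$ are bounded vector fields on $P\backslash X$. Project $-\nabla\pi^j$ in $L^2(h^2dx)$ onto the closure of the gradients of test functions. By local Poincar\'e inequalities, the projection is the gradient of some $\chi^j\in H^1_{\mathrm{loc}}(P\backslash X)$. Then $\Theta:=\pi+\chi$ satisfies $\mathcal L\Theta=0$ weakly on $X$, so it is smooth. Define
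\[
Q^{jk}:=\int_{P\backslash X}\nabla\Theta^j\cdot\nabla\Theta^k\,h^2.
\]
By equivariance no non-trivial linear combination of the $\Theta^j$ is constant. So $Q$ is positive definite.

The process $\Theta(\zeta_t)$ is a continuous local martingale. By the ergodic theorem its bracket, divided by $t$, tends almost surely to $2Q$. By the martingale central limit theorem, $\Theta(\zeta_t)/\sqrt t$ converges in law to the centred Gaussian with covariance $2Q$. The family $\chi(\zeta_t)$ is tight, so the same holds for $\pi(\zeta_t)/\sqrt t$. Apply this at the times $t/\eps$ and integrate against $t^{d-1}e^{-t}dt/(d-1)!$.
\end{proof}

We can now put these facts together.

\begin{proof}[Proof of Theorem \ref{th:exact}]
For attracting $T$ define
\[
w_T:=a_T\,\eps^{d/4}\,h_T\,\gamma_T(\sqrt\eps\,\pi_T),\qquad\beta_T:=a_T\|\gamma_T\|_{L^2(\R^d)}.
\]
For all other blocks put $w_T:=0$ and $\beta_T:=0$. We claim that, for fixed $\eta$ and $T$ and for $\eps\to0$:
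\begin{itemize}
\item[(i)] $\|w_T\|\to\beta_T$ and $\E(w_T)=O(\eps)$;
\item[(ii)] $\langle w_T,w_{T'}\rangle\to0$ for $T'\neq T$, and $\sum_{T'\neq T}\|J_{T'}w_T\|^2\to0$;
\item[(iii)] $\|J_T(u_\eps-w_T)\|\to0$.
\end{itemize}

The function $\gamma_T$ is $C^1$ and decays exponentially together with its gradient. Summing over the cells $C_k$ produces Riemann sums, and with (\ref{eq:gs}) we get (i). In the same way, the squared norm of $w_T$ outside $X_r(T)$ tends to $(1-m_r)\beta_T^2$.

For (ii) we may therefore replace each $w_T$ by $w_T\one_{X_r(T)}$, with $r$ fixed. The set $X_r(T)\cap X_r(T')$ has diameter at most $C_r$, uniformly in $T'\neq T$. Indeed, by (A1) there are two boundary horospheres of one piece between which every path from $T'$ to $T$ must cross. The points of one of them within distance $2r$ of the other form a set of diameter at most $C_r$.

On this intersection $w_T=O(\eps^{d/4})$, which gives the first part of (ii). Moreover,
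\[
\|J_{T'}(w_T\one_{X_r(T)})\|\leq CR^{-d/2}\|w_T\|_{L^1(T'\cap X_r(T))}\leq C_rR^{-d/2}\|w_T\|_{T'}.
\]
Summing the squares gives the second part.

If $T$ is not attracting, (iii) follows from Lemmas \ref{lem:slow} and \ref{lem:apriori}. Otherwise consider the two nonnegative families, indexed by the cubes $U$,
\[
\eps^{d/4}\int_{\pi_T^{-1}U}u_\eps h_T\qquad\text{and}\qquad\eps^{d/4}\int_{\pi_T^{-1}U}w_Th_T.
\]
Both converge termwise to the integrals of $a_T\gamma_T$ over the cubes $\eta(k+[0,1)^d)$. This follows from Lemma \ref{lem:clt} for the first family and from Riemann sums for the second. Their sums tend to $a_T$, so they converge in $\ell^1$. Since $R\sqrt\eps\to\eta$, Lemma \ref{lem:slow} applied to $u_\eps-w_T$ gives (iii).

Take $\eta=1$ for a moment. There are finitely many orbits of blocks, so Riemann sums give $\lim\|J_Tw_T\|\geq c\beta_T$ with $c$ independent of $T$. By (iii) and (\ref{eq:dom}), $\sum_T\beta_T^2<\infty$.

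Let $\mathcal A$ be a finite set of blocks, and apply (\ref{eq:poincare}) to $u_\eps-\sum_{T\in\mathcal A}w_T$. By (i)--(iii), Lemma \ref{lem:apriori} and dominated convergence based on (\ref{eq:dom}),
\[
\limsup_{\eps\to0}\Bigl\|u_\eps-\sum_{T\in\mathcal A}w_T\Bigr\|^2\leq C\sum_{T\notin\mathcal A}\beta_T^2+C_{\mathcal A}\,\eta^2.
\]
The left side and the constants do not depend on $\eta$. Let $\eta\to0$, and then let $\mathcal A$ exhaust the blocks. With (i) and (ii) we obtain $\|u_\eps\|^2\to\sum_T\beta_T^2$.

Put $k(t):=\langle\phi,e^{-tA}\phi\rangle$. By the semigroup property,
\begin{align*}
\|u_\eps\|^2&=\frac{\eps^{3d/2}}{(2d-1)!}\int_0^\infty e^{-\eps t}t^{2d-1}k(t)\,dt,\\
\|\gamma_T\|_{L^2(\R^d)}^2&=\frac{\Gamma(3d/2)}{(2d-1)!\,(4\pi)^{d/2}\sqrt{\det Q_T}}.
\end{align*}
Karamata's Tauberian theorem \cite[Section 1.7]{BGT} therefore yields
\[
\int_0^tr^{2d-1}k(r)\,dr\sim\frac{K\,t^{3d/2}}{3d/2},\qquad K:=(4\pi)^{-d/2}\sum_{T\text{ attracting}}\frac{\langle\phi,h_T\rangle^2}{\sqrt{\det Q_T}}.
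\]
Here $K>0$ by Corollary \ref{cor:attr}. Since $k$ is nonincreasing, comparing the integrals up to $t$ and up to $(1\pm\delta)t$ gives $k(t)\sim Kt^{-d/2}$.

By polarisation, the formula of the theorem holds when integrated against $\phi(x)\phi'(y)$, for all nonnegative $\phi,\phi'\in C_c(X)$. By the Harnack inequality, the series on its right side converges locally uniformly. By the parabolic Harnack inequality and interior estimates, the functions $t^{d/2}e^{\lambda_0t}p_t$ with $t\geq1$ are locally bounded and equicontinuous. Hence the convergence is locally uniform.
\end{proof}

With $f''>0$, this proves Theorem \ref{th:main} for $n\geq6$, because $d/2>2$.

\section{The Cases $n=4$ and $n=5$}\label{sec:four}

For $d\in\{3,4\}$ the exponent $\nu$ is at least $2$, and Lemma \ref{lem:weak} no longer gives (H). We therefore use larger blocks.

\subsection{The Manifolds}

The group $O^+(n,1;\Z)$ is a lattice in the isometry group of $\Hn$, with a single cusp for $n=4,5$; see \cite{Vi}. Fix an invariant family of disjoint horoballs. Let $\Lambda\subset\R^d$ be the translation lattice of one of the bounding horospheres.

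Let $q$ be a large prime, and let $N$ be the quotient of $\Hn$ by the principal congruence subgroup of level $q$. An element of this subgroup whose eigenvalues are roots of unity is unipotent. So $N$ is a manifold with toral cusps. The matrix logarithm identifies $\Lambda$ with an additive lattice of rational matrices. For large $q$ this shows that the translations of level $q$ form $q\Lambda$. Thus, with $L:=\log q$, every boundary torus of $N_L$ is isometric to the fixed torus $\T:=\R^d/\Lambda$.

Choose orthogonal coordinates $\R^d=\R\times\R^{d-1}$ in which $\Lambda$ is generated by a lattice $\Lambda'\subset\{0\}\times\R^{d-1}$ and a vector $(\ell,a)$ with $\ell>0$. Let $W$ be a torus with two holes. Give it a metric of nonpositive curvature which is a flat cylinder of circumference $\ell$ near each boundary circle. Such a metric is obtained by flattening two hyperbolic cusps convexly and rescaling.

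Let $\iota:\pi_1(W)\to\Z$ be the intersection number with an arc joining the two boundary circles. The group $\Gamma_0:=\pi_1(W)\times\Lambda'$ acts on $\widetilde W\times\R^{d-1}$ by
\[
(\gamma,\lambda)(w,y)=(\gamma w,\ y+\iota(\gamma)a+\lambda).
\]
The quotient is compact and nonpositively curved. It has two boundary tori isometric to $\T$, with flat product collars.

Take $f$ constant on $[-\pi,\pi]$. Cut the neck over $\T$ along $\{r=0\}$ and insert this quotient. Use these enlarged necks to join two copies of $N_L$. We obtain a closed nonpositively curved manifold of rank one satisfying (A1)--(A3). It satisfies (A4) with $\lambda_*=1$, since each block contains a flat slab of width $\pi$.

By Theorem \ref{th:L2}, the following completes the proof of Theorem \ref{th:main}.

\begin{Prop}\label{prop:H}
These manifolds satisfy \textup{(H)} for large $q$.
\end{Prop}

\subsection{The Estimate on One Block}

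Constants are again independent of $L$. Fix a block $T$ with stabiliser $\Gamma_0$. Let $P\cong\Z^2$ be generated by two vectors of a basis of $\Lambda'$. It is central in $\Gamma_0$. A bar denotes objects on $\bar X:=P\backslash X$, and for $v\geq0$ on $X$ we put $\bar v:=\sum_{\gamma\in P}v\circ\gamma$. Let $h_L>0$ be a $P$-invariant solution of $Ah_L=0$, equal to $1$ at a fixed point of $T$.

The proof of the next lemma adapts Guivarc'h's argument for transience at the spectral radius; see \cite[Section 7]{Wo}.

\begin{Lemma}\label{lem:hardy}
For every compact $K\subset\bar T$ there is $C$ such that $\int_Kv^2\leq C\,\bar\E(v)$ for all large $L$ and all $v\in H^1(\bar X)$.
\end{Lemma}

\begin{proof}
Let $Z$ be the enlarged neck with two ends $[0,\infty)\times\T$ attached, with metric $dr^2+e^{2r}g_\T$. The $L$-neighbourhoods of the blocks have disjoint interiors. Each is isometric to the corresponding neighbourhood in the universal cover $\widetilde Z$.

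The essential spectrum of $Z$ lies in $[d^2/4,\infty)$, and $\lambda_0(Z)\leq\lambda_0(\widetilde Z)\leq1$. We use the following theorem from \cite{BMP2}. If a complete manifold has Ricci curvature bounded below, and the bottom of its spectrum lies below its essential spectrum, then every non-amenable covering strictly raises that bottom. Hence $\lambda_0(Z)<\lambda_0(\widetilde Z)$.

The localisation formula, with cut-offs varying over the length $L$, gives $\lambda_0(X)\geq\lambda_0(\widetilde Z)-CL^{-2}$. So every limit point $\lambda_\infty$ of $\lambda_0(X)$ as $L\to\infty$ satisfies
\begin{equation}\label{eq:gap}
\lambda_\infty>\lambda_0(Z).
\end{equation}

Suppose that the lemma fails. Then along a sequence $L\to\infty$ there are functions $v_L$ with $\int_Kv_L^2=1$ and $\bar\E(v_L)\to0$. Passing to a subsequence, $h_L$ converges locally uniformly on $\widetilde Z$ to a function $h>0$ with $-\Delta h=\lambda_\infty h$. By (\ref{eq:gs}) on $\bar X$ and local Poincar\'e inequalities, a further subsequence of $v_L$ converges in $L^2_{\mathrm{loc}}(P\backslash\widetilde Z)$ to a non-zero multiple of $h$.

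For $\gamma\in\Gamma_0$ the function $h_L\circ\gamma$ is also a positive $P$-invariant solution. The same reasoning shows that the limit of $v_L$ is a multiple of $h\circ\gamma$. Thus $V:=\nabla\log h$ descends to $Z$, where $\operatorname{div}V+|V|^2=-\lambda_\infty$. For $\psi\in C_c^\infty(Z)$ we get
\[
\int_Z|\nabla\psi|^2-\lambda_\infty\psi^2=\int_Z|\nabla\psi-\psi V|^2\geq0.
\]
This contradicts (\ref{eq:gap}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H}]
The block $T$ is tiled by $\Gamma_0$-translates of a $P$-invariant set which is bi-Lipschitz equivalent to $[0,1]^{n-2}\times\R^2$. On each tile $\Omega$, the Poincar\'e inequality on the cube and Nash's inequality on $\R^2$ give
\[
\|\theta\|^2_{L^2(\Omega)}\leq C\|\theta\|_{L^1(\Omega)}\|\nabla\theta\|_{L^2(\Omega)}+C\|\nabla\theta\|^2_{L^2(\Omega)}.
\]
On each tile $h_L$ is comparable to a constant. For $v\geq0$ we also have $\|v\|_{L^1(\Omega)}\leq C\|\bar v\|_{L^2(\bar\Omega)}$. Take $\theta=v/h_L$, sum over the tiles and use (\ref{eq:gs}):
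\begin{equation}\label{eq:nash}
\|v\|_T^2\leq C\|\bar v\|_{\bar T}\,\E(v)^{1/2}+C\,\E(v).
\end{equation}

Fix $\eps>0$ and $D\subset T$. For $\beta\geq0$ set
\[
R_\beta:=(A+\eps+\beta\one_T)^{-1},\qquad I_j(\beta):=\langle\one_D,(\one_TR_\beta)^j\one_D\rangle.
\]
Define $\bar I_j$ in the same way on $\bar X$, with $\overline{\one_D}$ in place of $\one_D$. The map $v\mapsto\bar v$ intertwines the two resolvents. For $v=R_\beta\one_TR_\beta\one_D$ we have $\|v\|_T^2=I_4$, $\|\bar v\|_{\bar T}^2=\bar I_4$ and $\E(v)\leq I_3$. So (\ref{eq:nash}) gives
\begin{equation}\label{eq:I}
I_4\leq C(\bar I_4I_3)^{1/2}+CI_3.
\end{equation}

Apply the spectral theorem to $\one_TR_0\one_T$ on $L^2(T)$. By the resolvent identity, $I_j(\beta)=\int(x+\beta)^{-j}d\mu(x)$ for a finite measure $\mu$ on $[\eps,\infty)$. Integrating over $\beta\in(0,\infty)$, we find
\[
\int\beta I_4=\frac{I_2(0)}6,\quad\int\beta^2I_4=\frac{I_1(0)}3,\quad\int I_3=\frac{I_2(0)}2,\quad\int\beta I_3=\frac{I_1(0)}2,
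\]
and likewise for $\bar I_j$. Multiply (\ref{eq:I}) by $\beta$, integrate, and use the Cauchy--Schwarz inequality:
\[
I_2(0)\leq C\bigl(\bar I_1(0)I_2(0)\bigr)^{1/2}+CI_1(0).
\]
Since $I_1(0)\leq\bar I_1(0)$, it follows that
\[
\|G_\eps\one_D\|_T^2=I_2(0)\leq C\bar I_1(0)=C\sup_{v\neq0}\frac{\langle\overline{\one_D},v\rangle^2}{\bar\E_\eps(v)}.
\]
An element of $\Gamma_0$ moves $D$ into a fixed compact set, so the supremum is bounded by Lemma \ref{lem:hardy}. Letting $\eps\downarrow0$ gives (H).
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Among closed manifolds of nonpositive curvature, the exponent in the local limit theorem does not detect rank one, even in a fixed dimension. For $n=7$, the doubles of Theorem \ref{th:exact} have exponent $3$. So do the compact quotients of $\mathbb H^3\times\mathbb H^4$, which have rank two.

For $n=4,5$ we have disproved (\ref{eq:LL}) but have not determined the exact asymptotic behaviour. Our constructions say nothing about dimensions $2$ and $3$.

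\end{document}
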